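# A short proof of Ciucu's generalization of Kuo condensation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuo's condensation formula relates the perfect matching counts of the graphs obtained from a plane graph by deleting some of four vertices on a face. In 2014 Ciucu extended it to a Pfaffian identity for $2k$ vertices. We give a self-contained proof of this identity that uses no superposition of matchings, no induction and no continuous deformation of drawings. We drop a vertical segment from each vertex, and sign each edge by the parity of its number of crossings with these segments. One parity count then turns all the matching counts in the identity into principal Pfaffians of a single matrix, and one block elimination finishes the proof. The same argument applies to drawings with crossings.

## 1. Introduction

Graphical condensation was developed by Kuo [9] for plane bipartite graphs, and was later freed from the bipartite assumption (see [10] and [17]). Write $\mathrm M(G)$ for the number of perfect matchings of $G$. If $a,b,c,d$ lie in this order around a face of a plane graph $G$, the condensation formula reads

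$$
\begin{aligned}
\mathrm M(G)\,\mathrm M(G\setminus\{a,b,c,d\})={}&\mathrm M(G\setminus\{a,b\})\,\mathrm M(G\setminus\{c,d\})-\mathrm M(G\setminus\{a,c\})\,\mathrm M(G\setminus\{b,d\})\\
&+\mathrm M(G\setminus\{a,d\})\,\mathrm M(G\setminus\{b,c\}).
\end{aligned}
\tag{1.1}
$$

The right hand side is a Pfaffian of order 4. Ciucu [3, Theorem 2.1] proved the corresponding identity of order $2k$, which Kuo [10] had obtained under an extra hypothesis.

The proofs known to us are of two kinds. Those of Ciucu and of Aizenman, Laínz Valcázar and Warzel [1] superimpose two matchings, decompose the union into paths and cycles, determine where the paths can end, and exchange edges along one of them. After the cases are sorted out this gives a quadratic recurrence, from which the theorem follows by induction on $k$.

The second kind combines Kasteleyn's method [7] with Pfaffian identities, an approach to condensation taken by Yan and Yeh [16] and by Fulmek [4]. Here the difficulty is that one matrix must count the matchings of many subgraphs, each with the right sign. Cai and Gorenstein [2] and Giuliani, Jauslin and Lieb [6] achieve this by a careful analysis of Kasteleyn orientations. The shortest treatment we know is Speyer's [12, Theorems 5 and 6] (see also [5]). He straightens the edges by Fáry's theorem, extends the statement to drawings with crossings, shows that a suitable space of drawings is connected, and follows the signs along a path in that space.

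In this paper we write the signs down directly, in equation (2.4), and check them in one paragraph. This replaces all four of these steps, and none of the steps of the superposition proofs is needed. We assume neither Kasteleyn's theorem nor (1.1). Besides the definition of the Pfaffian, we use its invariance under simultaneous row and column additions, and the fact that two closed plane curves in general position cross an even number of times.

The closest earlier work is [12], from which we take the plan of finding one matrix for all the subgraphs and then eliminating a block. The link between crossings and Pfaffian signs appears in [13], [14], [11] and [12]. Our signs can be viewed as the net effect of pulling every vertex straight down to a line, and pulling a vertex across an edge is a move used in [12] and familiar from the Hanani–Tutte theorem [15]. What we contribute is the explicit rule and its direct verification for all the subgraphs at once.

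## 2. Pfaffian condensation by plumb lines

Our graphs are finite and loopless, and each edge $e$ has a weight $w(e)$ in a commutative ring. From now on $\mathrm M(G)=\sum_\mu w(\mu)$, where $\mu$ runs over the perfect matchings of $G$ and $w(\mu)=\prod_{e\in\mu}w(e)$.

**Theorem 2.1 (Ciucu).** *Let $k\ge1$, and let $a_1,\dots,a_{2k}$ be distinct vertices of a weighted plane graph $G$, lying in this cyclic order around one face. Let $A$ be the skew-symmetric matrix with $A_{ij}=\mathrm M(G\setminus\{a_i,a_j\})$ for $i<j$. Then*

$$
\mathrm M(G)^{k-1}\,\mathrm M(G\setminus\{a_1,\dots,a_{2k}\})=\operatorname{Pf}A.
\tag{2.1}
$$

Recall (see [13]) that the Pfaffian of a skew-symmetric matrix $K$ with a linearly ordered index set is

$$
\operatorname{Pf}K=\sum_\pi(-1)^{\chi(\pi)}\prod_{\{u<v\}\in\pi}K_{uv}.
\tag{2.2}
$$

Here $\pi$ runs over the partitions of the index set into pairs, and $\chi(\pi)$ is the number of *interlacings* of $\pi$, that is, of quadruples $u<u'<v<v'$ with $\{u,v\},\{u',v'\}\in\pi$. We write $K[X]$ for the principal submatrix of $K$ indexed by $X$.

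We begin by choosing a drawing. Make the given face the unbounded one, and place $G$ above the horizontal axis. Since the $a_i$ are in cyclic order, we can (after a reflection, if necessary) join them to points $b_1<\dots<b_{2k}$ of the axis by new edges $a_ib_i$ that run above the axis and create no crossings. Give these edges weight 1, call the enlarged plane graph $H$, and take all its edges to be polygonal.

Let $V$ be the vertex set of $G$, and let $B=\{b_1,\dots,b_{2k}\}$. For $S\subseteq B$, let $H_S$ be the subgraph of $H$ induced by $V\cup S$. A vertex $b_i\in S$ can only be matched to $a_i$, so

$$
\mathrm M(H_S)=\mathrm M(G\setminus\{a_i:b_i\in S\}).
\tag{2.3}
$$

Now apply the shear $(x,y)\mapsto(x-ty,y)$ with $t$ large. It fixes the axis, moves $V$ to the left of $B$, and gives distinct abscissas to all the vertices and all the bends of the edges. Order the vertices of $H$ from left to right.

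The *plumb line* of a vertex is the vertical segment joining it to the axis; for $b_i$ this is a single point. For an edge $e$ of $H$, let $c(e)$ be the number of points at which $e$ crosses the plumb lines of the vertices of $V$ other than its own ends. Define a skew-symmetric matrix $K$, indexed by $V\cup B$, by

$$
K_{uv}=\sum_{e\text{ joining }u\text{ and }v}(-1)^{c(e)}\,w(e)\qquad(u<v).
\tag{2.4}
$$

**Proposition 2.2.** *For every $S\subseteq B$ we have $\operatorname{Pf}K[V\cup S]=\mathrm M(H_S)$.*

*Proof.* By (2.2) and (2.4),

$$
\operatorname{Pf}K[V\cup S]=\sum_\mu(-1)^{\chi(\mu)+\sum_{e\in\mu}c(e)}\,w(\mu),
\tag{2.5}
$$

where $\mu$ runs over the perfect matchings of $H_S$. We show that each exponent is even.

Complete each edge $e\in\mu$ to a closed curve $\gamma_e$ by adding the plumb lines of its two ends and the semicircle below the axis that joins their feet. Count the crossings between distinct curves; they are all transversal, by the choice of abscissas. Below the axis, two semicircles cross once if their ends interlace, and are disjoint otherwise. This gives $\chi(\mu)$ crossings. Above the axis, the edges of $\mu$ are pairwise disjoint and so are the plumb lines, so every crossing is between an edge and a plumb line. Since $\mu$ covers $V$, the plumb line of each vertex of $V$ belongs to exactly one of the curves. This gives $\sum_{e\in\mu}c(e)$ crossings. The exponent in (2.5) is therefore the total number of crossings between distinct curves. It is even, because any two of these closed curves cross an even number of times. $\square$

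The other ingredient is the Pfaffian form of Sylvester's identity. It is classical (see [8, (2.5)]), and we include the usual proof by elimination.

**Lemma 2.3.** *Let $K$ be any skew-symmetric matrix indexed by a set $V$ of even size followed by $B=\{b_1<\dots<b_{2k}\}$. For $S\subseteq B$ put $p(S)=\operatorname{Pf}K[V\cup S]$. Then*

$$
p(\emptyset)^{k-1}\,p(B)=\operatorname{Pf}\big[\,p(\{b_i,b_j\})\,\big]_{1\le i<j\le 2k}.
\tag{2.6}
$$

*Proof.* Both sides are integer polynomials in the entries of $K$ above the diagonal, so we may take these entries to be independent indeterminates. Then $P=K[V]$ is invertible over the field of rational functions. By adding multiples of the rows and columns indexed by $V$ to those indexed by $B$, we transform

$$
K=\begin{bmatrix}P&Q\\-Q^T&R\end{bmatrix}
\quad\text{into}\quad
\begin{bmatrix}P&0\\0&C\end{bmatrix},
\qquad C=R+Q^TP^{-1}Q.
$$

Each $K[V\cup S]$ contains all the rows and columns indexed by $V$, so these operations preserve its Pfaffian. Hence $p(S)=p(\emptyset)\operatorname{Pf}C[S]$ for all $S\subseteq B$. Taking $|S|=2$, we see that the skew-symmetric matrix on the right of (2.6) is $p(\emptyset)\,C$. Its Pfaffian is $p(\emptyset)^k\operatorname{Pf}C=p(\emptyset)^{k-1}p(B)$. $\square$

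*Proof of Theorem 2.1.* If $|V|$ is odd, both sides of (2.1) vanish. Otherwise apply Lemma 2.3 to the matrix (2.4). By Proposition 2.2 and (2.3) we have $p(S)=\mathrm M(G\setminus\{a_i:b_i\in S\})$, so (2.6) is (2.1). $\square$

**Remark 1.** We did not assume that $\mathrm M(G)\neq0$, that $G$ is connected, or that the face is bounded by a simple cycle. The cyclic order served only to draw the edges $a_ib_i$ without crossings. If a walk around the face visits some $a_i$ several times, the new edge may leave $a_i$ at any one of these visits. In particular, the two ends of a pendant edge may be listed in either order, so the proof also covers the extension in [3, Remark 1].

## 3. A generalization

The proof of Proposition 2.2 used planarity of $H$ only to know that the edges of a matching do not cross one another. If they do, their crossings can simply be added to the count.

Let $G$ be any weighted graph, let $a_1,\dots,a_{2k}$ be any distinct vertices of $G$, and define the graphs $H$ and $H_S$ as before. Draw $H$ with $b_1<\dots<b_{2k}$ on the axis and everything else above it. The edges are polygonal arcs in general position, and are now allowed to cross. Let $\operatorname{cr}(\mu)$ be the number of crossings between distinct edges of a matching $\mu$. Following [12], consider the signed count

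$$
N(S)=\sum_\mu(-1)^{\operatorname{cr}(\mu)}\,w(\mu),
$$

where $\mu$ runs over the perfect matchings of $H_S$.

**Theorem 3.1.** *For every such drawing,*

$$
N(\emptyset)^{k-1}\,N(B)=\operatorname{Pf}\big[\,N(\{b_i,b_j\})\,\big]_{1\le i<j\le 2k}.
\tag{3.1}
$$

*Proof.* As before, we may assume that $|V|$ is even. Choose the shear so that $V$ lies to the left of $B$ and the vertices, bends and crossing points all have distinct abscissas, and define $K$ by (2.4). The number of crossings between distinct curves $\gamma_e$ is now

$$
\chi(\mu)+\sum_{e\in\mu}c(e)+\operatorname{cr}(\mu),
$$

and it is still even. Thus (2.5) gives $\operatorname{Pf}K[V\cup S]=N(S)$, and Lemma 2.3 yields (3.1). $\square$

**Remark 2.** Suppose that $G$ is plane, but that the $a_i$ need not share a face. Draw the edges $a_ib_i$ disjoint from one another, letting them cross edges of $G$. Then $N(S)$ is $\mathrm M(G\setminus\{a_i:b_i\in S\})$, computed after negating the weight of each edge once for each of its crossings with the edges $a_ib_i$, $b_i\in S$. For complex weights with $\mathrm M(G)\ne0$, the ratios $N(S)/N(\emptyset)$ are the order-disorder correlations of [1], with the new edges as disorder lines. In this case (3.1) is the Pfaffian formula proved in [1, Section 6], where it requires a separate and more intricate argument than the boundary case.
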